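\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathscr L}\newcommand{\bD}{\mathbf D}\newcommand{\kk}{\mathbf k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\one}{\mathbf 1}
\newcommand{\wP}{\widetilde{\mathbb P}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
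\newcommand{\Sto}{\mathsf{Sto}}\newcommand{\Perv}{\mathsf{Perv}}\newcommand{\PervSt}{\mathsf{PervSt}}

\begin{document}

\title{Short proofs of three results on holonomic $\mathcal D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the main theorems of Sabbah's article \cite{Sab25}.

I. (Euler characteristics) Their invariance under co-localization and regular rank one twists follows from the one-variable $b$-function and a computation of lengths.

II. (Local generic vanishing) The exceptional hyperplanes are obtained from Bernstein's dimension count and a cocycle identity.

III. (Laplace transformation) The topological equivalence reduces to the factorization of a matrix, and its compatibility with the Riemann-Hilbert correspondence is checked on a single generic fiber.
\end{abstract}

\maketitle

\section*{Introduction}

The article \cite{Sab25} contains three independent main results on possibly irregular holonomic $\cD$-modules. The first two are deduced there from the Kedlaya-Mochizuki theorem on good formal structures. The third is proved by blowing up a surface and analyzing Stokes structures along a normal crossing divisor.

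We prove all three with the same hypotheses and conclusions. They are Theorems \ref{th:global} and \ref{th:local} in Part~I, Theorem \ref{th:vanishing} in Part~II, and Theorem \ref{th:Laplace} in Part~III. We use neither good formal structures nor Stokes structures in dimension $\geq2$. We also avoid the other available route to Parts I and II, which goes through relative holonomicity and the structure theorem for multivariable Bernstein-Sato ideals \cite{Sab87,Mai23,Wu21}. The parts can be read separately, and each one states the classical results and earlier ideas on which it relies.

\subsection*{Notation}
Duality is denoted by $\bD$. The de~Rham complex $\DR$ starts in degree zero, and ${}^p\!\DR$ is its shift by the dimension. If a function $g$ acts bijectively on a $\cD$-module $M$, then $Mg^a$ is $M$ with the connection $\nabla+a\,dg/g$. We define $M[s]g^s$ similarly for an indeterminate $s$, and use the same notation for several functions.

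\part{Invariance of the Euler characteristic}

\section{Introduction to Part I}

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n$. We fix a bounded complex $\cM$ of $\cD_X$-modules with holonomic cohomology, and a rank one meromorphic flat bundle $\cN=\cN(*D)$ on $(X,D)$ with regular singularities. Setting $\cM(!D)=\bD[(\bD\cM)(*D)]$, we compare
\begin{equation}\label{eq:three}
\cM(!D),\qquad\cM(*D),\qquad\cM\otimes\cN.
\end{equation}

\begin{theorem}\label{th:global}
If $X$ is compact, the de~Rham complexes of the objects \eqref{eq:three} have the same global Euler characteristic.
\end{theorem}

\begin{theorem}\label{th:local}
For every $x\in X$, the stalks at $x$ of these de~Rham complexes have the same Euler characteristic.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{th:local} implies Theorem \ref{th:global}]
Choose a finite stratification $(X_\alpha)$ adapted to the three constructible complexes, and points $x_\alpha\in X_\alpha$. Each complex $\cF$ satisfies $\chi(X,\cF)=\sum_\alpha\chi_c(X_\alpha)\chi(\cF_{x_\alpha})$.
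\end{proof}

Kashiwara's local index theorem \cite[Chap.\,6]{Kas83} expresses the Euler characteristic at $x$ of the de~Rham complex of any holonomic module in terms of its characteristic cycle above a neighborhood of $x$. Theorem \ref{th:local} is therefore a consequence of the next statement.

\begin{theorem}\label{th:cycle}
The objects \eqref{eq:three} have the same characteristic cycle.
\end{theorem}

\begin{remark}[Earlier work]
In the algebraic setting, the first equality of Theorem \ref{th:global} is due to Ribeiro \cite{Rib24}, who conjectured the second. Obtaining both extensions by specializing a $\cD[s]$-module is an idea of Beilinson and Bernstein (see \cite{BG12}), applied in \cite{Gin86} to characteristic cycles of regular modules. For arbitrary holonomic modules, Wu \cite[\S2]{Wu21} proves that the relative characteristic cycle is constant in $s$, and Theorem \ref{th:cycle} can be extracted from that result. His argument uses the multivariable $b$-functions of \cite{Sab87} and Maisonobe's theorem on relative characteristic varieties \cite{Mai23}. Our contribution is to replace these by the length computation of Proposition \ref{prop:length}.
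\end{remark}

\section{Proof of Theorem \ref{th:cycle}}

\subsection{Setting}
Fix $x\in X$, and put $A=\cD_{X,x}$ and $B=\gr A=\cO_{X,x}[\xi_1,\dots,\xi_n]$. The germ of the characteristic cycle of a holonomic $A$-module $K$ is determined by the finite numbers
\[
\mu(K)=\operatorname{length}_{B_\fp}(\gr K)_\fp,
\]
where $\fp$ runs over the homogeneous primes of height $n$ in $B$. We fix one such $\fp$. The number $\mu$ is independent of the good filtration, additive in exact sequences, and invariant under $\bD$ (see \cite{Bjo93}).

By \cite{Kas78}, localization and tensor product preserve holonomicity. Moreover, for $u\in K$ and $g\in\cO_{X,x}\smallsetminus\{0\}$, there is a nonzero $b\in\CC[s]$ such that $b(s)ug^s\in A[s]\,ug^{s+1}$ in $K[1/g][s]g^s$.

\subsection{A computation of lengths}

\begin{proposition}\label{prop:length}
Let $K$ be a holonomic $A$-module and let $M=K[1/g]$.
\begin{enumerate}
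\item We have $\mu(Mg^a)=\mu(M)$ for all $a\in\CC$.
\item If $K$ has no nonzero $g$-torsion quotient, then $\mu(K)\leq\mu(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose generators $u_1,\dots,u_p$ of $K$ and set
\[
L=\textstyle\sum_iA[s]\,u_ig^s\subset M[s]g^s,\qquad L_c=L/(s-c)L\quad(c\in\CC).
\]

\emph{Step 1: the fibers far to the left.}
The substitution $s\mapsto s+1$ is an $A$-linear automorphism $\sigma$ of $M[s]g^s$, and this module is the increasing union of the submodules $\sigma^{-k}L=\sum_iA[s]\,u_ig^{s-k}$. A nonzero polynomial $b(s)$ kills $L/\sigma L$, so $b(s-k)$ kills $\sigma^{-k}L/\sigma^{-k+1}L$. Given $a$, we have $b(a-k)\neq0$ for all large $k$. Hence $s-a$ is bijective on $M[s]g^s/\sigma^{-k}L$ for large $k$, and $\sigma^{-k}L/(s-a)\sigma^{-k}L\simeq Mg^a$. Applying $\sigma^k$, we get
\begin{equation}\label{eq:left}
L_{a-k}\simeq Mg^a\qquad\text{for all integers }k\gg0.
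\end{equation}

\emph{Step 2: the generic length.}
Filter $L$ by the order of the operators applied to the $u_ig^s$, giving $s$ order zero. Then $G=\gr L$ is finitely generated over the Noetherian ring $B[s]$. It has finitely many associated primes, each containing at most one $s-c$. So for all but finitely many $c$, multiplication by $s-c$ is injective on $G$, and consequently $\gr L_c=G/(s-c)G$.

Fix $a$ and an integer $N$ larger than $\mu(K)$, $\mu(M)$ and $\mu(Mg^a)$. Put $E=G_\fp/\fp^NG_\fp$. The quotients $\fp^iE/\fp^{i+1}E$ are finitely generated over $\kappa[s]$, where $\kappa$ is the residue field of $B_\fp$. Let $\lambda$ be the sum of their ranks. For all but finitely many $c$, multiplication by $s-c$ is injective on each of them, with a cokernel whose dimension is the rank. For all but finitely many $c$ we thus have
\begin{equation}\label{eq:generic}
\operatorname{length}\bigl((\gr L_c)_\fp/\fp^N(\gr L_c)_\fp\bigr)=\operatorname{length}\bigl(E/(s-c)E\bigr)=\lambda.
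\end{equation}
A $B_\fp$-module of length $\leq N$ is killed by $\fp^N$. Taking $c=a-k$ and then $c=-k$ with $k\gg0$, we deduce from \eqref{eq:left} that $\mu(Mg^a)=\lambda=\mu(M)$. This proves (1).

\emph{Step 3: the fibers far to the right.}
We claim that $u_ig^s\mapsto g^ku_i$ defines a morphism $L_k\to K$ for $k\gg0$. As $A[s]$ is Noetherian, it suffices to check this on one relation $\sum_iP_i(s)u_ig^s=0$ at a time. Write
\[
g^{-s}P_i(s)g^s=g^{-e}\textstyle\sum_js^jQ_{ij},\qquad Q_{ij}\in A.
\]
The relation means that each $\sum_iQ_{ij}u_i$ vanishes in $K[1/g]$. After increasing $e$, each vanishes in $K$. For $k\geq e$ we then have
\[
\textstyle\sum_iP_i(k)g^ku_i=g^{k-e}\sum_{i,j}k^jQ_{ij}u_i=0,
\]
which proves the claim.

The cokernel of $L_k\to K$ is $g$-torsion, so it vanishes under the assumption of (2). For the quotient filtration, $(\gr K)_\fp$ is then a quotient of $(\gr L_k)_\fp$ killed by $\fp^N$. Now \eqref{eq:generic} gives $\mu(K)\leq\lambda=\mu(M)$.
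\end{proof}

\subsection{End of the proof}
Let $g_1,\dots,g_r$ be reduced equations of the irreducible components of $D$ in a small ball around $x$, and let $g$ be their product. A rank one local system on the complement of $D$ is determined by its monodromies around these components, since the ball remains simply connected after removing $\operatorname{Sing}D$. By Deligne's theorem, a regular meromorphic flat bundle is determined by its local system \cite[\S5.2]{HTT08}. Hence $\cN\simeq\cO_X(*D)g_1^{a_1}\cdots g_r^{a_r}$ near $x$, for some $a_i\in\CC$.

The three functors in \eqref{eq:three} are exact, so we may assume that $\cM$ is a module. Applying Proposition \ref{prop:length}(1) to $g_1,\dots,g_r$ in turn gives $\mu(\cM\otimes\cN)=\mu(\cM(*D))$.

Duality preserves supports. Therefore $\cM(!D)$ has no nonzero quotient supported on $D$, and its localization is $\cM(*D)$. Proposition \ref{prop:length}(2) gives $\mu(\cM(!D))\leq\mu(\cM(*D))$. The same inequality for $\bD\cM$ reads
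\[
\mu\bigl(\bD(\cM(*D))\bigr)\leq\mu\bigl(\bD(\cM(!D))\bigr).
\]
Since $\mu$ is invariant under $\bD$, equality holds.\qed

\part{Generic twists by logarithmic forms}

\section{Introduction to Part II}

In this part, varieties and $\cD$-modules are algebraic. Let $Y$ be a smooth compactification of a smooth variety $U$, such that $D=Y\smallsetminus U=\bigcup_{i\in J}D_i$ is a simple normal crossing divisor. Let $\eta_1,\dots,\eta_r$ be closed logarithmic one-forms on $(Y,D)$. Their residues are constants. For a $\cD_U$-module or complex $\cM$ and for $a\in\CC^r$, we write $\cM_a$ for the twist of $\cM$ by $\sum_ka_k\eta_k$.

For $I\subset J$, a form $\eta$ is called \emph{$I$-non-resonant} if the set $I(\eta)=\{i\in I\mid\res_i\eta\neq0\}$ is nonempty and $\sum_{i\in I(\eta)}m_i\res_i\eta\neq0$ for all $m\in\NN^{I(\eta)}\smallsetminus\{0\}$.

\begin{theorem}\label{th:vanishing}
Assume that, whenever $I\neq\emptyset$ and $\bigcap_{i\in I}D_i\neq\emptyset$, some $\eta_k$ is $I$-non-resonant. Let $\cM\in\mathsf D^b_{\mathrm{hol}}(\cD_U)$ and let $j:U\hookrightarrow X$ be any smooth compactification. Then there are finitely many nonconstant affine forms on $\CC^r$ such that the natural morphism of $\cD$-module pushforwards
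\[
j_!\cM_a\longrightarrow j_*\cM_a
\]
is an isomorphism whenever none of them takes an integral value at $a$.
\end{theorem}

As in \cite{Sab25}, the coefficient of $a_k$ in each form is an integral combination of the residues of $\eta_k$. We do not treat the analytic and twistor variants mentioned in remarks of that article.

\begin{remark}[Earlier work]
The case of one function is treated in \cite{BG12}, and \cite{Sab25} points to \cite{Mai23,Wu21} for the case of a torus. Proposition \ref{prop:quotient} below also follows from the theorem of \cite{Sab87} that Bernstein-Sato ideals contain products of affine forms, but we prove it directly. Step~1 adapts Bernstein's argument \cite{Ber72}. Step~2 is the mechanism of the Ore-Sato theorem on cocycles of rational functions (see \cite{Sat90,LS91}), applied to lengths. Step~3 is an elementary substitute for Maisonobe's result on components of higher codimension \cite[R\'esultat 3]{Mai23}.
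\end{remark}

\section{Twists without torsion quotients}

Let $A$ now be the Weyl algebra in $n$ variables, with its filtration $(A_k)$ by total degree. We use Bernstein's lemma \cite{Ber72}: over a field of characteristic zero, a module over the Weyl algebra has finite length if it has an exhaustive filtration, compatible with $(A_k)$, whose $k$-th term has dimension $O(k^n)$.

\begin{proposition}\label{prop:quotient}
Let $f_1,\dots,f_\ell$ be nonzero polynomials whose product $g$ acts bijectively on a holonomic $A$-module $M$. There are finitely many pairs $(m,c)\in(\NN^\ell\smallsetminus\{0\})\times\CC$ with the following property. If $\alpha\in\CC^\ell$ satisfies $m\cdot\alpha+c\notin\ZZ$ for all these pairs, then $Mf^\alpha=Mf_1^{\alpha_1}\cdots f_\ell^{\alpha_\ell}$ has no nonzero $g$-torsion quotient.
\end{proposition}

\begin{proof}
Let $W$ be a finite-dimensional generating subspace of $M$, and let $R=\CC[s_1,\dots,s_\ell]$. Put $L=A[s]Wf^s\subset M[s]f^s$. For $v\in\ZZ^\ell$, denote by $\sigma^v$ the substitution $s\mapsto s+v$, so that $\sigma^vL=A[s]Wf^{s+v}$. For $v\in\NN^\ell$, put $Q_v=L/\sigma^vL$. As $Q_v$ is finitely generated over $A[s]$, its support over $R$ is the zero set $Z_v\subset\CC^\ell$ of its annihilator. We write $\one=(1,\dots,1)$.

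\emph{Step 1: the divisor of $Q_v$.}
With $d=\deg g$, the Leibniz rule gives
\[
A_k[s]Wf^s\subset g^{-k}\bigl(A_{k(d+1)}W\bigr)[s]f^s.
\]
The left side is thus a finitely generated torsion-free $R$-module of rank $O(k^n)$. It becomes free after localization at a prime $\fq$ of height $\leq1$. By Bernstein's lemma, $L_\fq/\fq L_\fq$ has finite length over $A\otimes R_\fq$.

For $\fq=0$, this shows that the decreasing sequence $(\sigma^{kv}L\otimes_R\CC(s))_k$ is stationary. Applying $\sigma^{-kv}$, we get $Q_v\otimes_R\CC(s)=0$, that is, $Z_v\neq\CC^\ell$. For $\fq$ of height one, $(Q_v)_\fq$ is then a quotient of some $L_\fq/\fq^NL_\fq$, so it has finite length. Let $\delta_v$ be the finite multiset of irreducible hypersurfaces contained in $Z_v$, each repeated according to this length.

\emph{Step 2: the members of $\delta_\one$ are hyperplanes.}
The kernel of $Q_{v+w}\to Q_v$ is the transform of $Q_w$ by $\sigma^v$. Writing $\delta-v$ for the translate of $\delta$ by $-v$, we obtain
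\begin{equation}\label{eq:cocycle}
\delta_v\sqcup(\delta_w-v)=\delta_{v+w}=\delta_w\sqcup(\delta_v-w).
\end{equation}
Fix $H\in\delta_\one$, with stabilizer $\Gamma\subset\ZZ^\ell$, and keep in \eqref{eq:cocycle} only the integral translates of $H$. We regard these as elements of the group $\ZZ^\ell/\Gamma$.

By \eqref{eq:cocycle}, their number in $\delta_v$ is additive in $v$. It is therefore $m\cdot v$ for some $m\in\NN^\ell$, and $m\neq0$ because $H\in\delta_\one$. Summing the elements of the two outer terms of \eqref{eq:cocycle} gives
\[
(m\cdot w)\,v=(m\cdot v)\,w\quad\text{in }\ZZ^\ell/\Gamma.
\]
So $\Gamma$ contains the vectors $m_je_i-m_ie_j$, which span the hyperplane $m^\perp$. Being Zariski closed, $H$ is stable under translation by $m^\perp$. Being an irreducible hypersurface, it is then a hyperplane $m\cdot s+c=0$. These are the pairs $(m,c)$ of the statement.

\emph{Step 3: avoiding the other components.}
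The set $Z_\one$ is the union of these hyperplanes and of an algebraic set $Z'$ of codimension $\geq2$. If $\alpha$ is as in the statement, then $\alpha+\ZZ^\ell$ misses the hyperplanes. Moreover, $Z'+\CC\one$ is not Zariski dense. For any $k\in\NN$, we can therefore find $v\in(k+\NN)^\ell$ such that $\alpha+v+\ZZ\one$ misses $Z_\one$.

If $\beta\notin Z_\one$, some $b\in R$ with $b(\beta)\neq0$ satisfies $b(s)Wf^s\subset A[s]Wf^{s+\one}$, so that $AWf^\beta=AWf^{\beta+\one}$. It follows that
\[
AWf^{\alpha+v}=\bigcup_{i\geq0}AWf^{\alpha+v-i\one}=Mf^\alpha.
\]
In a $g$-torsion quotient of $Mf^\alpha$, the image of $Wf^{\alpha+v}$ vanishes if $k$ is large enough. Such a quotient is thus zero.
\end{proof}

\section{Proof of Theorem \ref{th:vanishing}}

Some smooth compactification of $U$ dominates both $X$ and $Y$, and the conclusion for it gives the conclusion for $X$ by proper pushforward. So we may assume that there is a morphism $\pi:X\to Y$ extending the identity of $U$. Then $X\smallsetminus U=\pi^{-1}(D)$ is a divisor, the functors $j_!,j_*$ are exact, and we may assume that $\cM$ is a module.

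The kernel and cokernel of $j_!\cM_a\to j_*\cM_a$ are supported on $X\smallsetminus U$. The cokernel is a quotient of $j_*\cM_a$, and the dual of the kernel is a quotient of $j_*((\bD\cM)_{-a})$. Treating $\cM$ and $\bD\cM$ in turn, we only need to show that $j_*\cM_a$ has no nonzero quotient supported on $X\smallsetminus U$ when $a$ is generic in the sense of the theorem.

Cover $Y$ by finitely many open sets such that the components $D_i$ meeting any one of them have a common point, and have equations $y_i$ on it. Cover their preimages by finitely many affine open sets. On one of the latter, with $f_i=y_i\circ\pi$, we have
\[
\sum_ka_k\eta_k=\sum_i\alpha_i(a)\frac{df_i}{f_i}+\omega_a,\qquad\alpha_i(a)=\sum_ka_k\res_i\eta_k,
\]
where $\omega_a$ is closed and has no pole. Twisting by $\omega_a$ does not change the submodules, so we may omit it. Embed the open set as a closed subvariety of an affine space, and lift the $f_i$ to polynomials. Kashiwara's equivalence preserves supports and commutes with localization and twisting. Hence Proposition \ref{prop:quotient} applies, and gives finitely many conditions $m\cdot\alpha(a)+c\notin\ZZ$.

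It remains to see that these forms are nonconstant. Let $I=\{i\mid m_i>0\}$ and choose $k$ such that $\eta_k$ is $I$-non-resonant. The coefficient of $a_k$ is $\sum_{i\in I}m_i\res_i\eta_k$, which is nonzero.\qed

\part{The topological Laplace transformation}

\section{Introduction to Part III}

\subsection{Statement of the theorem}
Fix a finite set $C\subset\CC$ and a field $\kk$. Let $\wP=\CC_\tau\sqcup S^1$ be the real blow-up of $\mathbb P^1_\tau$ at infinity, where $\zeta\in S^1$ is the limit of $\tau/|\tau|$, and let $j_0:\CC_\tau^*\hookrightarrow\CC_\tau$ be the inclusion. We write $c<_\zeta t$ if $\re((c-t)\zeta)<0$, and $c\leq_\zeta t$ if $c<_\zeta t$ or $c=t$. We consider three categories.
\begin{itemize}
\item An object of $\Sto(\kk,C)$ is a $\kk$-local system $\cL$ of finite rank on $S^1$ with subsheaves $(\cL_{\leq c})_{c\in C}$, which locally has a \emph{splitting}: a decomposition $\cL=\bigoplus_c\cL_c$ such that $\cL_{\leq c,\zeta}=\bigoplus_{c'\leq_\zeta c}\cL_{c',\zeta}$.
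\item An object of $\PervSt(\kk,C,*0)$ is a perverse sheaf $Rj_{0*}\cL[1]$, with $\cL$ a local system on $\CC^*_\tau$, together with such a Stokes filtration on the local system induced on $S^1$.
\item An object of $\Perv^0(\kk,C)$ is a perverse sheaf on $\CC_t$ with singularities in $C$ and zero hypercohomology. Equivalently \cite[Th.\,2.29]{KKP08}, it is $\cF[1]$, where $\cF$ is a constructible sheaf with singularities in $C$ and $H^*(\CC_t,\cF)=0$.
\end{itemize}
For $\cL$ in $\Sto(\kk,C)$ and $t\in\CC$, put $\cL_{<t,\zeta}=\sum_{c<_\zeta t}\cL_{\leq c,\zeta}$. In a splitting, this is $\bigoplus_{c<_\zeta t}\cL_{c,\zeta}$. Since the condition $c<_\zeta t$ is open in $(\zeta,t)$, these spaces are the stalks of a subsheaf $\sL$ of the pullback of $\cL$ to $S^1\times\CC_t$. Let $p$ denote the projection to $\CC_t$.

On the side of $\cD$-modules, consider the free $\CC[\tau,\tau^{-1}]$-modules $M$ of finite rank with a connection that is regular at $0$ and, formally at infinity, a direct sum of regular connections twisted by $-c\,d\tau$ with $c\in C$. The Laplace transform of $M$ is
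\[
F_+M=\operatorname{coker}\bigl(\nabla_{\partial_\tau}+t:M[t]\to M[t]\bigr),
\]
that is, the pushforward of $(M[t],\nabla+d(t\tau))$ to the $t$-line. As in \cite{Sab25}, we start from the following classical equivalences \cite{Mal91,KKP08}.
\begin{itemize}
\item The functor $F_+$, with inverse $F_-$, identifies the modules $M$ with the regular holonomic modules having singularities in $C$ and zero de~Rham cohomology. The functor ${}^p\!\DR^{\mathrm{an}}$ identifies the latter with the objects of $\Perv^0(\CC,C)$.
\item Giving $M$ is equivalent to giving its germ at infinity, or the associated object of $\Sto(\CC,C)$. Here $\cL$ is the sheaf of horizontal sections $y$, and $\cL_{\leq c}$ consists of those for which $e^{-c\tau}y$ has moderate growth.
\end{itemize}

\begin{theorem}\label{th:Laplace}
Let $\kk$ be any field.
\begin{enumerate}
\item Restriction to $S^1$ is an equivalence $\PervSt(\kk,C,*0)\to\Sto(\kk,C)$.
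\item The functor $\Phi(\cL)=Rp_*\sL[2]$ is an equivalence $\Sto(\kk,C)\to\Perv^0(\kk,C)$.
\item If $\kk=\CC$ and $\cL$ is attached to $M$, there is an isomorphism $\Phi(\cL)\simeq{}^p\!\DR^{\mathrm{an}}(F_+M)$, functorial in $M$.
\end{enumerate}
\end{theorem}

The functors in (1) and (2), their composite and their quasi-inverses form the commutative triangle of \cite[Part III]{Sab25}. By (3), it corresponds to the triangle formed by $F_\pm$ and the germ at infinity; compatibility for the quasi-inverses is automatic, since all functors are equivalences. The opposite choice of signs follows by $\tau\mapsto-\tau$.

Assertion (1) holds because $Rj_{0*}$ is fully faithful and $\wP\smallsetminus\{0\}$ deformation retracts onto $S^1$. We prove (2) in Section \ref{sec:top} and (3) in Section \ref{sec:RH}.

\subsection{Comparison with earlier approaches}
The functor $\Phi$ is that of Yu and Zhang \cite{YZ24}, in the form given in \cite{Sab25}. Both articles compute its composites with a second integral transformation. We instead identify its source and target with the same category of linear data, for which \cite{KKP08,HS11} provide the descriptions. The matrix factorization involved is a form of the Killing-Coxeter identity, whose link with the Laplace transformation is known (see \cite{Boa05,DHMS20}). For (3), the reduction to the boundary circle is taken from \cite{Sab25}. The simplification is that no analysis is then needed above the points of $C$.

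\section{The topological equivalence}\label{sec:top}

After rotating $t$ and $\tau$ by opposite angles, we may assume that $C=\{c_1,\dots,c_n\}$ with $\im c_1<\dots<\im c_n$. Let $\mathsf B$ be the category of pairs $(V,T)$, where $V=V_1\oplus\dots\oplus V_n$ is a finite-dimensional graded vector space and $T$ is an automorphism of the underlying space such that
\begin{equation}\label{eq:cell}
T(V_{\leq j})\oplus V_{>j}=V\qquad\text{for all }j.
\end{equation}
Morphisms are graded maps commuting with $T$.

\subsection{Stokes-filtered local systems}
A Stokes direction of a finite set is a $\zeta$ such that $\re((c-c')\zeta)=0$ for two distinct elements $c,c'$ of the set. We use the classical splitting lemma \cite[Prop.\,2.2]{HS11}: near a closed half-circle whose ends are not Stokes directions of $C$, an object of $\Sto(\kk,C)$ has a unique splitting, and morphisms respect it. This applies to $I_\pm=\{\pm\re\zeta\geq0\}$.

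\begin{lemma}\label{lem:Sto}
Sending $\cL$ to the graded space $V=\Gamma(I_+,\cL)$, with its clockwise monodromy $T$, is an equivalence $\Sto(\kk,C)\to\mathsf B$.
\end{lemma}

\begin{proof}
By the splitting lemma, $\cL$ amounts to graded spaces $V$ and $V'=\Gamma(I_-,\cL)$ with two gluing isomorphisms. The one at $\zeta=-i$ matches the flags $V_{\leq\bullet}$ and $V'_{\leq\bullet}$, and the one at $\zeta=i$ matches $V'_{\geq\bullet}$ and $V_{\geq\bullet}$. Identify $V'$ with $V$ by the first, so that the second is $T$. The grading of $V'$ must then split both flags $V_{\leq\bullet}$ and $T^{-1}V_{\geq\bullet}$. Such a grading exists exactly when these flags are opposite, which is \eqref{eq:cell}. It is then given by $V'_j=V_{\leq j}\cap T^{-1}V_{\geq j}$, so morphisms of $\mathsf B$ preserve it.
\end{proof}

\subsection{Sheaves with zero cohomology}
Put $\rho_j=c_j+\mathbb R_{\geq0}$. Let $\Sigma$ be the vertical segment joining $\rho_1$ to $\rho_n$ on a line $\re t=b$, with $b\gg0$. A constructible sheaf $\cF$ with singularities in $C$ amounts to the following data: the space $V=\Gamma(\Sigma,\cF)$, the counterclockwise monodromies $T_j$ around the points $c_j$, reached along $\rho_j$, and the maps $\cF_{c_j}\to\ker(T_j-1)\subset V$ given by continuation along $\rho_j$. A large counterclockwise circle goes around $c_n$ first and $c_1$ last, so its monodromy is $T=T_1\cdots T_n$.

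\begin{lemma}\label{lem:Perv}
We have $H^*(\CC_t,\cF)=0$ if and only if $V$ has a grading, necessarily unique, such that each $\cF_{c_j}$ maps isomorphically onto $\bigoplus_{h\neq j}V_h$. The functor $\cF[1]\mapsto(V,T)$ is an equivalence $\Perv^0(\kk,C)\to\mathsf B$.
\end{lemma}

\begin{proof}
Retract $\CC_t$ onto the tree formed by $\Sigma$ and the horizontal segments joining it to $C$. This identifies $R\Gamma(\CC_t,\cF)$ with the complex
\[
V\oplus\textstyle\bigoplus_j\cF_{c_j}\longrightarrow V^n,\qquad(v,(u_j))\longmapsto(v-u_j)_j.
\]
It is acyclic if and only if each $\cF_{c_j}\to V$ is injective and $V\to\bigoplus_jV/\cF_{c_j}$ is bijective. This is the first assertion.

An object of $\Perv^0(\kk,C)$ is therefore a graded space $V$ with automorphisms $T_j$ such that $T_j$ is the identity on $V_h$ for $h\neq j$. The product $P_j=T_1\cdots T_j$ satisfies
\[
P_j=T\text{ on }V_{\leq j},\qquad P_j=\mathrm{id}\text{ on }V_{>j}.
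\]
Conversely, given $T$, these formulas define maps $P_0=\mathrm{id},P_1,\dots,P_n=T$, which are all invertible exactly when \eqref{eq:cell} holds. In that case $T_j=P_{j-1}^{-1}P_j$ is the identity on $V_h$ for $h\neq j$. The two constructions are mutually inverse and functorial.
\end{proof}

\subsection{Computation of $\Phi$}
By Lemmas \ref{lem:Sto} and \ref{lem:Perv}, the next proposition proves Theorem \ref{th:Laplace}(2).

\begin{proposition}
The complex $\Phi(\cL)$ belongs to $\Perv^0(\kk,C)$, and the objects of $\mathsf B$ attached to $\cL$ and to $\Phi(\cL)$ are functorially isomorphic.
\end{proposition}

\begin{proof}
Put $\cF=R^1p_*\sL$ and $V=\Gamma(I_+,\cL)$. The set $A_j(t)=\{\zeta\mid c_j<_\zeta t\}$ is an open half-circle if $t\neq c_j$, and is empty if $t=c_j$. In a splitting, the $j$-th summand of $\cL_{<t}$ is a constant sheaf on the trace of $A_j(t)$, extended by zero. We use proper base change for $p$ throughout.

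\emph{Step 1: away from $C$.}
Given $t_o\notin C$, cut $S^1$ into two closed half-circles at points $\pm\zeta_o$ that are not Stokes directions of $C\cup\{t_o\}$. For $t$ near $t_o$, each $A_j(t)$ meets each half-circle in a half-open interval. Such an interval has no compactly supported cohomology, so $\cL_{<t}$ has zero cohomology on both halves. The Mayer-Vietoris triangle gives, near $t_o$,
\begin{equation}\label{eq:MV}
Rp_*\sL[1]\simeq\sL|_{\{\zeta_o\}\times\CC_t}\oplus\sL|_{\{-\zeta_o\}\times\CC_t},
\end{equation}
and the right side is a constant sheaf there.

\emph{Step 2: on $\Sigma$.}
For $t\in\Sigma$, since $b\gg0$, all the arcs $A_j(t)$ lie in the neighborhood of $I_+$ on which $\cL$ splits. Using the orientation of $S^1$, we obtain
\[
\cF_t=\textstyle\bigoplus_jH^1_c(A_j(t),V_j)=V,
\]
and thus $\Gamma(\Sigma,\cF)=V$.

\emph{Step 3: along $\rho_j$.}
For $t\in\rho_j\smallsetminus\{c_j\}$, the arc $A_j(t)$ is the interior of $I_+$. So the $j$-th summand of $\sL$ on $I_+\times\rho_j$ vanishes at $\zeta=\pm i$, and its extension by zero is a direct summand of $\sL|_{S^1\times\rho_j}$. It is zero above $c_j$. Its complement $\sL'$ is, on each of $I_\pm$, the sum of the summands of index $h\neq j$.

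For $h\neq j$, the function $\im(t-c_h)$ is a nonzero constant on $\rho_j$. The argument for \eqref{eq:MV}, with $\zeta_o=i$, therefore applies to $\sL'$ over all of $\rho_j$, including $c_j$. It shows that $Rp_*\sL'[1]$ is a constant sheaf, whose fiber at $\rho_j\cap\Sigma$ is $\bigoplus_{h\neq j}V_h$ by Step~2.

It follows that $Rp_*\sL[1]=\cF$ everywhere, and that $\cF_{c_j}$ maps isomorphically onto $\bigoplus_{h\neq j}V_h$. By Lemma \ref{lem:Perv}, $\Phi(\cL)$ lies in $\Perv^0(\kk,C)$, and it induces the given grading on $V$.

\emph{Step 4: the monodromy.}
For $|t|$ large, $\bigcap_jA_j(t)$ is an open arc containing $\zeta(t)=\bar t/|t|$, on which $\cL_{<t}=\cL$. Extension by zero defines a morphism of local systems with fibers
\[
\cL_{\zeta(t)}=H^1_c\bigl(\textstyle\bigcap_jA_j(t),\cL\bigr)\longrightarrow H^1(S^1,\cL_{<t})=\cF_t.
\]
On $\Sigma$ it is the identity of $V$. As $t$ turns counterclockwise, $\zeta(t)$ turns clockwise, so the two automorphisms $T$ coincide.
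\end{proof}

\section{Compatibility with the Riemann-Hilbert correspondence}\label{sec:RH}

Put $N=F_+M$. Let $\mathscr K$ be the de~Rham complex of $(M[t],\nabla+d(t\tau))$ on $\wP\times\CC_t$, with coefficients in the sheaf $\mathcal A^{\mathrm{mod}}$ of holomorphic functions having moderate growth along $S^1\times\CC_t$. Fix $t_o\in\Sigma$, and let $\mathscr K_o$ be the analogous complex on $\wP$ for $(M,\nabla+t_o\,d\tau)$. We use two standard facts.
\begin{itemize}
\item[(a)] The derived pushforward of $\mathcal A^{\mathrm{mod}}$ by the real blow-up map is the sheaf of meromorphic functions with poles along $\tau=\infty$ \cite[Chap.\,8]{Sab13}.
\item[(b)] In one variable, the moderate de~Rham complex of a meromorphic connection has cohomology sheaves on $S^1$ in degree zero only \cite[Chap.\,IV]{Mal91}.
\end{itemize}

\subsection{The comparison morphism}
By (a), GAGA, and the commutation of $\DR^{\mathrm{an}}$ with proper pushforward, we have
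\begin{equation}\label{eq:DR}
\DR^{\mathrm{an}}N\simeq Rp_*\mathscr K[1],\qquad N/(t-t_o)N\simeq\mathbf H^1(\wP,\mathscr K_o).
\end{equation}
Since $M$ is regular at $0$, multiplication by $e^{t\tau}$ identifies $\mathscr K$ on $\CC_\tau\times\CC_t$ with the pullback of $Rj_{0*}\cL$. Similarly, $\mathscr K_o|_{\CC_\tau}\simeq Rj_{0*}\cL$. Now
\[
R\Gamma_c(\CC_\tau,Rj_{0*}\cL)=R\Gamma_c(S^1\times[0,\infty),\cL)=0.
\]
Hence \eqref{eq:DR} remains true when $\wP$ is replaced with $S^1$. From now on, we restrict $\mathscr K$ to $S^1\times\CC_t$ and $\mathscr K_o$ to $S^1$.

If $y\in\cL_{\leq c,\zeta}$ and $c<_\zeta t$, the section $e^{-t\tau}y=e^{(c-t)\tau}\cdot e^{-c\tau}y$ is horizontal for $\nabla+d(t\tau)$, and has moderate growth uniformly near $(\zeta,t)$. So $y\mapsto e^{-t\tau}y$ defines a morphism $\sL\to\mathscr K$. Pushing it forward gives a morphism in $\Perv^0(\CC,C)$, functorial in $M$:
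\[
\gamma:\Phi(\cL)\longrightarrow{}^p\!\DR^{\mathrm{an}}N.
\]

\subsection{Proof of Theorem \ref{th:Laplace}(3)}
A bijective morphism in $\mathsf B$ is an isomorphism. By Lemma \ref{lem:Perv}, it therefore suffices to show that $\gamma$ is bijective on the stalks at $t_o$.

Setting $t=t_o$ and $dt=0$ defines the second arrow in
\[
\cL_{<t_o}\longrightarrow\mathscr K|_{S^1\times\{t_o\}}\longrightarrow\mathscr K_o.
\]
As $t_o\notin C$, the sheaf $\cL_{<t_o}$ consists exactly of the sections $y$ such that $e^{-t_o\tau}y$ has moderate growth. The composite is thus a quasi-isomorphism, by (b). Taking $\mathbf H^1$ on $S^1$, we get maps
\[
H^1(S^1,\cL_{<t_o})\xrightarrow{\ \gamma_{t_o}\ }(\mathcal H^0\DR^{\mathrm{an}}N)_{t_o}\longrightarrow N/(t-t_o)N
\]
whose composite is bijective. The last two spaces have the same dimension, because $N$ is a vector bundle with connection near $t_o$. Hence $\gamma_{t_o}$ is bijective.\qed

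\end{document}
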